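\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\T{{\mathbf T}}
\def\X{{\mathcal X}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\l{\lambda}
\def\g{\gamma}
\def\eps{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Extinction in high dimensions]{Finite time extinction for the damped
Schr\"odinger equation: smooth data in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation with the damping $u/|u|^\alpha$,
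$0<\alpha\le1$, on a compact manifold of dimension $d$. For
$2<s<3-\alpha$, we show that $H^s$ regularity is propagated, uniformly in
time. We deduce that if $d<12-4\alpha$, weak solutions with data in $H^s$,
$s>d/4$, vanish in finite time. In high dimensions, no amount of regularity
is enough: if $\alpha<1$ and $d>6+6/\alpha$, we construct a smooth metric on
the torus and a smooth initial datum whose solution never becomes zero.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth compact Riemannian manifold of dimension $d$, without
boundary. We are interested in the equation
\begin{equation}\label{nls}
i\d_tu+\Delta u=-i\g f(u),\quad f(u)=\frac{u}{|u|^\alpha},\quad
t\in\R_+,\ x\in M\quad;\quad u_{\mid t=0}=u_0,
\end{equation}
with $\g>0$ and $0<\alpha\le1$. Without the Laplacian, every bounded solution
reaches zero in finite time. We ask in which dimensions this remains true for
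\eqref{nls}, when $u_0$ is allowed to be as regular as we wish.
\smallbreak

Carles and Gallo \cite{CG} proved finite time extinction for $u_0\in H^1$ if
$d=1$, and for $u_0\in H^2$ if $d=2,3$. They combine the dissipation of mass
with a Nash inequality, which requires a uniform bound in $H^s$ for some
$s>d/2$. This method was extended to other nonlinearities by Carles and Ozawa
\cite{CO}, and to Euclidean domains by B\'egout and D\'iaz
\cite{Be,BD1,BD2}. The a priori estimates in these papers stop at $H^2$, so
their unconditional extinction results stop at $d=3$. Recently, Brze\'zniak,
Zhai and Zhu \cite{BZZ} brought Strichartz estimates into the problem, and
treated $H^1$ data when $d=2$ and $\alpha<1/2$.
\smallbreak

We use the solutions constructed in \cite{CG}.

\begin{definition}
A weak solution to \eqref{nls} is a function
$u\in\mathcal C(\R_+;L^2)\cap L^\infty(\R_+;H^1)$ with $u(0)=u_0$ and
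$i\d_tu+\Delta u=-i\g F$ in the sense of distributions. Here $F=f(u)$ if
$\alpha<1$. If $\alpha=1$, we require $|F|\le1$, and $F=f(u)$ where $u\ne0$.
\end{definition}

Set $p=2-\alpha$, and write $\|\cdot\|$ for the norm of $L^2(M)$. By
\cite{CG}, in any dimension, each $u_0\in H^1$ gives a unique weak solution,
the flow is a contraction in $L^2$, and
\begin{equation}\label{mass}
\|u(t)\|^2+2\g\int_0^t\|u(\tau)\|_{L^p}^p\,d\tau=\|u_0\|^2 .
\end{equation}
Our first result is an a priori estimate above $H^2$.

\begin{theorem}\label{theo:reg}
Let $d\ge1$, $0<\alpha<1$ and $2<s<3-\alpha$. If $u_0\in H^s(M)$, then the
weak solution to \eqref{nls} belongs to $L^\infty(\R_+;H^s(M))$.
\end{theorem}

We also replace the condition $s>d/2$ by $s>d/4$. Together, these two facts
give the following extension of the extinction theorem of \cite{CG}.

\begin{theorem}\label{theo:vanish}
Let $0<\alpha\le1$ and $d<12-4\alpha$. Let $u_0\in H^s(M)$, with $s\ge1$ and
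$s>d/4$. Then there is $T>0$ such that the weak solution to \eqref{nls}
satisfies $u(t)=0$ for all $t\ge T$.
\end{theorem}

In particular, smooth data lead to extinction on every compact manifold of
dimension $9$ if $\alpha<3/4$, of dimension $10$ if $\alpha<1/2$, and of
dimension $11$ if $\alpha<1/4$. One could expect that more regularity always
makes up for a higher dimension. This is false.

\begin{theorem}\label{theo:fail}
Let $0<\alpha<1$, $\g>0$ and $d>6+6/\alpha$. There exist a smooth metric on
the torus $\T^d$ and $u_0\in\mathcal C^\infty(\T^d)$ such that the weak
solution to \eqref{nls} satisfies $\|u(t)\|>0$ for all $t\ge0$.
\end{theorem}

\begin{remark}
For $6/7<\alpha<1$, Theorem~\ref{theo:fail} applies from $d=13$ on. We do not
determine the exact critical dimension for smooth data: the range
$12-4\alpha\le d\le6+6/\alpha$ is not decided here. Our counterexample also
leaves out $\alpha=1$, since it uses the integrability of $t^{-\alpha}$ at the
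origin.
\end{remark}

The three theorems are proved in Sections~\ref{sec:reg}, \ref{sec:vanish} and
\ref{sec:fail}, respectively. We write $z\cdot z'=\RE(z\overline{z'})$,
$\langle u,v\rangle=\int_Mu\overline v$, $(u,v)=\RE\langle u,v\rangle$ and
$\delta_hu(t)=u(t+h)-u(t)$. We often use the elementary inequalities
\begin{equation}\label{holder}
|f(z)-f(z')|\le C\min\big(|z-z'|^{1-\alpha},\,|z|^{-\alpha}|z-z'|\big).
\end{equation}

\section{Propagation of regularity}\label{sec:reg}

As in \cite{CG}, we follow Kato \cite{Ka} and estimate time derivatives
instead of space derivatives. Fractional time derivatives were used for this
purpose by Pecher \cite{Pe}. The point here is that the damping keeps a
favorable sign beyond the first time derivative.

\subsection{An approximating sequence}
Let $u_0\in H^2$, and let $\Pi_n$ be the projector on the first $n$
eigenfunctions of $\Delta$. Set $\Phi_n(z)=p^{-1}(|z|^2+1/n)^{p/2}$. This
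function is convex, and its gradient is H\"older continuous of order
$1-\alpha$ (bounded, if $\alpha=1$), uniformly in $n$. The ordinary
differential equation
\begin{equation}\label{gal}
\d_tu_n=i\Delta u_n-\g\Pi_nF_n,\quad F_n=\nabla\Phi_n(u_n)\quad;\quad
u_n(0)=\Pi_nu_0,
\end{equation}
has a smooth global solution, with $\|u_n(t)\|\le\|u_0\|$ and
\begin{equation}\label{kato}
\|\d_tu_n(T)\|^2+2\g\int_0^T(\d_tF_n,\d_tu_n)\,dt=\|\d_tu_n(0)\|^2 .
\end{equation}
The integrand is nonnegative by convexity. Hence
\begin{equation}\label{H2}
\|\d_tu_n(t)\|+\|\Delta u_n(t)\|\le2\|\Delta u_0\|+C\|u_0\|^{1-\alpha},
\end{equation}
where $C$ depends only on $\g$ and on the volume of $M$. By the
Arzel\`a--Ascoli theorem and uniqueness, as in \cite[Section~2.2]{CG}, $u_n$
converges to the weak solution $u$ in $\mathcal C([0,T];L^2)$ for all $T$. So
$u$ satisfies \eqref{H2} too.

\subsection{A convexity inequality}
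In the rest of this section, $2<s<1+p$, we drop the index $n$, and $u'=\d_tu$.
Constants do not depend on $n$ or $T$.

\begin{lemma}\label{lem:line}
Let $z,z'\in\C$ and $\varphi(h)=\Phi(z+hz')$. Then
\[
\int_0^\infty\big(\varphi(h)+\varphi(-h)-2\varphi(0)-h^2\varphi''(0)\big)
\frac{dh}{h^{1+s}}\le0 .
\]
\end{lemma}

\begin{proof}
Consider first $\varphi(h)=|1+h|^p$. After two integrations by parts, the
integral is a positive multiple of
\[
\int_\R\frac{|y|^{-\alpha}-1}{|y-1|^{s-1}}\,dy
=\int_{-1}^1\frac{(|y|^{-\alpha}-1)(1-|y|^{s+\alpha-3})}{|y-1|^{s-1}}\,dy ,
\]
where we changed $y$ into $1/y$ on $\{|y|>1\}$. This is negative, because
$s+\alpha<3$. By scaling, the inequality holds for $\varphi(h)=|a+bh|^p$ with
$a,b\in\R$, $a\ne0$, and the integral of the absolute value is then
$C|a|^{p-s}|b|^s$.

In general, set $Z=(z,n^{-1/2})$ and $Z'=(z',0)$ in $\R^3$. Then
\[
\Phi(z+hz')=c\int_{S^2}|Z\cdot e+hZ'\cdot e|^p\,de .
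\]
Since $p-s>-1$, $|Z\cdot e|^{p-s}$ is integrable on $S^2$, and Fubini's
theorem gives the result.
\end{proof}

For $T>0$ and $0<h\le1$, set
\[
\psi(h)=\int_0^T(\delta_hF,\delta_hu)\,dt,\qquad e_0=\int_0^T(F',u')\,dt,\qquad
D(h)=e_0h^2-\psi(h).
\]
We have $\|\delta_hu(T)\|^2+2\g\psi(h)=\|\delta_hu(0)\|^2$. With \eqref{kato}
and \eqref{H2}, this gives $0\le e_0\le C$ and $|D(h)|\le Ch^2$. By \eqref{H2}
and the H\"older continuity of $\nabla\Phi$, we also have
\begin{equation}\label{hp}
0\le(\delta_hF,\delta_hu)(t)\le Ch^p\quad\text{for all }t\ge0.
\end{equation}

\begin{lemma}\label{lem:D}
We have $\int_0^1D(h)h^{-1-s}dh\ge-C$.
\end{lemma}

\begin{proof}
Set $\beta_\pm=\Phi(u\pm hu')-\Phi(u)\mp hF\cdot u'$, so that
$0\le\beta_\pm\le C|hu'|^p$. Apply
$\Phi(z')\ge\Phi(z)+\nabla\Phi(z)\cdot(z'-z)$ with $z=u(t+h)$,
$z'=u(t)+hu'(t)$, and then with $z=u(t)$, $z'=u(t+h)-hu'(t+h)$. The sum of
these two inequalities reads
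\begin{equation}\label{convex}
h\,\delta_hF\cdot\big(u'(t)+u'(t+h)\big)-\delta_hF\cdot\delta_hu
\le\beta_+(t)+\beta_-(t+h).
\end{equation}
The function $b=\Phi(u(t))-\Phi(u(t+h))+F(t+h)\cdot\delta_hu$ satisfies
$0\le b\le\delta_hF\cdot\delta_hu$, and
\[
\d_h(\delta_hF\cdot\delta_hu)=\delta_hF\cdot\big(u'(t)+u'(t+h)\big)+\d_tb .
\]
Integrating \eqref{convex} over $[0,T]\times M$ and using \eqref{hp}, we find
\[
h\psi'(h)-\psi(h)\le\Xi(h)+Ch^{1+p},\qquad
\Xi(h):=\int_0^T\!\!\int_M(\beta_++\beta_-)\ge0 .
\]
Equivalently, $hD'-D\ge e_0h^2-\Xi-Ch^{1+p}$. Lemma~\ref{lem:line}, with
$z=u(t,x)$ and $z'=u'(t,x)$, gives
$\int_0^\infty(e_0h^2-\Xi)h^{-1-s}dh\ge0$. Therefore
$\int_0^1(e_0h^2-\Xi)h^{-1-s}dh\ge-e_0/(s-2)$. For fixed $n$ and $T$, we have
$D(h)=O(h^3)$, so we may integrate by parts:
\[
D(1)+(s-1)\int_0^1\frac{D(h)}{h^{1+s}}\,dh
=\int_0^1\frac{hD'-D}{h^{1+s}}\,dh\ge-\frac{e_0}{s-2}-C\int_0^1h^{p-s}dh .
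\]
The last integral is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:reg}}
Let $\mathcal E(t)=\int_0^{1/2}\|\delta_h^2u(t)\|^2h^{-1-s}dh$. The
parallelogram identity and \eqref{hp} give
\[
\int_0^T(\delta_h^2F,\delta_h^2u)\,dt=4\psi(h)-\psi(2h)+O(h^{1+p})
=D(2h)-4D(h)+O(h^{1+p}).
\]
By \eqref{gal}, the left hand side equals
$(\|\delta_h^2u(0)\|^2-\|\delta_h^2u(T)\|^2)/2\g$. Since $2^s>4$,
Lemma~\ref{lem:D} yields
\begin{equation}\label{mono}
\mathcal E(T)-\mathcal E(0)\le-2\g(2^s-4)\int_0^1\frac{D(h)}{h^{1+s}}\,dh+C\le C.
\end{equation}

It remains to compare $\mathcal E$ with the $H^s$ norm. Fix
$\beta\in\,]s-2,1-\alpha[$. As $u$ is bounded in $H^1$, estimating translations
in local charts shows that $F$ is bounded in $H^\beta$. Moreover
$\|F(t+\tau)-F(t)\|\le C\tau^{1-\alpha}$. Duhamel's formula then gives, in
$L^2$ and uniformly in $t$,
\begin{align*}
\delta_h^2u(t)&=(e^{ih\Delta}-1)^2u(t)
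-\g(e^{ih\Delta}-1)\int_0^he^{i\tau\Delta}\Pi F(t)\,d\tau+O(h^{2-\alpha})\\
&=(e^{ih\Delta}-1)^2u(t)+O(h^{1+\beta/2}).
\end{align*}
For $\l\ge1$, $\int_0^{1/2}|e^{-ih\l^2}-1|^4h^{-1-s}dh$ is comparable to
$\l^{2s}$. Hence $1+\mathcal E(t)$ is comparable to $1+\|u(t)\|_{H^s}^2$. We
conclude by \eqref{mono}, letting $n\to\infty$.

\section{Finite time stabilization: proof of Theorem~\ref{theo:vanish}}
\label{sec:vanish}

The case $d=1$ is in \cite{CG}, so let $d\ge2$. Since $d/4<3-\alpha$, we may
assume $s<3-\alpha$. Then $s\alpha\le2$. The solution is bounded in $H^1$, and
$\liminf_{t\to\infty}\|u(t)\|_{L^p}=0$ by \eqref{mass}. So $\|u(t)\|$ decreases
to zero. We show that there are $C,\kappa>0$ such that
\begin{equation}\label{halve}
\|u(t_0+Cm^\kappa)\|\le m/2\quad\text{whenever }m=\|u(t_0)\|>0
\text{ is small enough.}
\end{equation}
The theorem follows by summing a geometric series. We take $t_0=0$ in the
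notation.

\subsection{Smoothing the solution}
Let $\l=\Lambda m^{-1/s}$, where $\Lambda$ is a large constant. The operator
$J=(1-\l^{-2}\Delta)^{-1}$ is a contraction on every $L^r(M)$, and
$\Delta J=\l^2(J-1)$. We claim that
\begin{equation}\label{tail}
\|(1-J)u(t)\|\le Cm/\Lambda\quad\text{for }t\ge0 .
\end{equation}
If $s>2$, Theorem~\ref{theo:reg} and interpolation give
$\|\Delta u(t)\|\le Cm^{1-2/s}$, which implies \eqref{tail}. If $s\le2$, let
$u^\l$ be the solution whose datum is the projection of the original one on
$\{-\Delta\le\l^2\}$. Then $\|u-u^\l\|\le C\l^{-s}$ by contraction, and
$\|\Delta u^\l\|\le C\l^{2-s}$ by \eqref{H2}. This gives \eqref{tail} again.
Set
\[
v(t)=\l^2\int_0^{\l^{-2}}Ju(t+\tau)\,d\tau,\qquad G=\d_tv-i\Delta v .
\]
By the equation, and because $s\alpha\le2$,
\[
\l^{-2}\|\d_tJu\|\le\|(1-J)u\|+C\l^{-2}m^{1-\alpha}\le Cm/\Lambda .
\]
Thus $\|v-u\|+\l^{-2}\|\Delta v\|\le m/10$, once $\Lambda$ is fixed large
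enough.

We estimate $G$ in two ways, with norms over $\R_+\times M$. The definition of
$v$ gives $\|G\|_{L^p}\le4\l^2\|u\|_{L^p}$. The equation gives
$\|G\|_{L^{p'}}\le\g\|F\|_{L^{p'}}\le\g\|u\|_{L^p}^{p-1}$. By H\"older's
inequality and \eqref{mass},
\begin{equation}\label{G}
\int_0^\infty\|G\|^2dt\le2\l^2m^2,\qquad
\int_0^\infty\|v\|_{L^p}^p\,dt\le\frac{m^2}{2\g}.
\end{equation}

\subsection{Use of dispersion}
Fix $q\in\,]2,p'[$ close to $2$, and set $\varsigma=\frac12-\frac1q$ and
$\frac1r=\frac{d\varsigma}2$. Let $S=\chi(\l^{-2}\Delta)$, where
$\chi\in\mathcal C_c^\infty(\R;[0,1])$ equals $1$ on $[-1,1]$. The
semiclassical Strichartz estimate of Burq, G\'erard and Tzvetkov \cite{BGT}
states that
\[
\|e^{it\Delta}S\varphi\|_{L^r(I;L^q)}\le C\|\varphi\|\quad\text{if }|I|\le1/\l .
\]
Let $1/\l\le T\le1$, and suppose $\|u(T)\|>m/2$. We cut $[0,T]$ into intervals
of length comparable to $1/\l$, and apply Duhamel's formula on each of them.
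By \eqref{G},
\[
\frac1T\int_0^T\|Sv\|_{L^q}\,dt\lesssim
\l^{1/r}\Big(m+\frac1{\l T}\int_0^T\|G\|\,dt\Big)\lesssim\l^{1/r}mT^{-1/2}.
\]
So there is $t\in[0,T]$ at which both
$\|Sv\|_{L^q}\lesssim\l^{1/r}mT^{-1/2}$ and $\|v\|_{L^p}^p\lesssim m^2/T$.
Interpolation with $\|v\|\le m$ gives
$\|v\|_{L^{q'}}\lesssim m^{1+2\varsigma}T^{-1}$. As $\|v\|\ge2m/5$ and
$\|(1-S)v\|\le m/10$, we obtain
\[
m^2\lesssim(v,Sv)\lesssim m^2\,T^{-3/2}\big(m\l^{d/4}\big)^{2\varsigma}.
\]
Therefore $T^{3/2}\lesssim m^{2\varsigma(1-d/4s)}$. Since $s>d/4$ and
$1/\l\le m^{1/s}$, this proves \eqref{halve}.

\section{Absence of stabilization: proof of Theorem~\ref{theo:fail}}
\label{sec:fail}

If $u_0$ has a simple zero along a piece of hypersurface, then $f(u_0)$ is
singular. The solution emits waves of frequency $\mu$ and of size $\mu^{-s_*}$
in $L^2$, where
\[
s_*=\frac72-\alpha
\]
does not depend on $d$. We build into the metric a waveguide which collects
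these waves and squeezes them to the width $\mu^{-1/2}$ in $d-2$ directions.
If $d$ is large, their amplitude becomes large, and the sublinear damping needs
a long time to absorb them. The guided waves are Gaussian beams, as in the
classical construction of quasimodes \cite{Ra}.

Since $f$ is monotone, the following stability estimate holds. If $U$ solves
\eqref{nls}, and $U'$ solves it up to an error $r$, both with the regularity
given by \eqref{H2}, then
\begin{equation}\label{stab}
\|U(t)-U'(t)\|\le\|U(0)-U'(0)\|+\int_0^t\|r\|\,d\tau .
\end{equation}

\subsection{Reduction to one frequency}
Let $\T=\R/2\pi\Z$ and $M=\T_x\times\T_z^{d-1}$. We consider data of the form
\[
u_0=(2+\sin z_2)\,\phi(x)+i\eta(z_1),\qquad\phi(x)=\tfrac12-\cos x .
\]
For $0<a\le1/10$, we say that a pair $(g,\eta)$ is \emph{$a$-prepared} if:
\begin{itemize}
\item $g$ is a smooth metric, invariant under translations in $x$, and equal to
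the standard flat metric for $|z_1|\le10a$;
\item $\eta\ge0$ is smooth, its zero set is $[-a,a]$, and
$|\eta^{(j)}|\le C_{j,\kappa}\eta^{1-\kappa}$ for all $j$ and all
$\kappa\in\,]0,1[$.
\end{itemize}
The last bound holds if $\eta=e^{-1/(|z_1|-a)}$ just outside $[-a,a]$, and it
is preserved by sums.

\begin{proposition}\label{prop:step}
Let $(g,\eta)$ be $a$-prepared, $T>0$ and $n\ge2$. There are smooth
$x$-invariant metrics $g_\mu$, equal to $g$ outside $\{a/2\le z_1\le9a\}$, with
$g_\mu\to g$ in $\mathcal C^n$ as $\mu\to\infty$, and with the following
property. For large $\mu$, the solution $U$ to \eqref{nls} on $(M,g_\mu)$ with
datum $u_0$ satisfies $U(T)\ne0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theo:fail}]
By \eqref{H2} and \eqref{stab}, $U(T)\in L^2$ depends continuously on
$(g,\eta)$ for the $\mathcal C^2$ topology. Start from the flat metric. Given
an $a_j$-prepared pair, apply the proposition with $T=j+1$ and $n=j+2$. Then
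add to $\eta$ a small multiple of a function of the above type with zero set
$[-a_{j+1},a_{j+1}]$, where $a_{j+1}=a_j/20$. We get an $a_{j+1}$-prepared pair
such that $m_{j+1}:=\|U(j+1)\|>0$. Both changes can be taken smaller than
$2^{-j}$ in $\mathcal C^{j+2}$, and so small that the inequalities
$\|U(i)\|>m_i/2$, $1\le i\le j$, persist. The pairs converge in
$\mathcal C^\infty$, and the limiting metric is positive definite if the
changes are small enough. In the limit, $U(i)\ne0$ for every $i\ge1$. We
conclude since $\|U(t)\|$ is nonincreasing.
\end{proof}

We now prove the proposition. Fix $\eps_1\gg\eps_2\gg\eps_3>0$, each small in
terms of $d$, $\alpha$, $n$ and of the preceding ones. Set
\[
\ell=\lceil\mu^{\eps_2}\rceil,\quad\nu=\ell^{5/2},\quad\theta=\nu/\mu,\quad
t_1=5a/\nu,\quad h=\mu^{-2}.
\]
Implicit constants do not depend on $\mu$. The index $k$ runs over the integers
in $]\mu,2\mu]$. We denote by $P_{\le K}$ and $P_{>K}$ the sharp frequency
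projectors in $x$, and by $\Delta_\mu$ the Laplacian of $g_\mu$.

\subsection{The metric}
Let $e_1$ be the direction of $z_1$, and $e$ the unit vector parallel to
$(0,\ell^3,\ell^2,\ell,1,0,\dots,0)$. The closed geodesic of the flat torus
$\T^{d-1}$ with direction $e$ is longer than $2\pi\ell^3$. Its distinct lifts
are at distance $\gtrsim1/\ell$ from each other, because the nonzero points of
$\Z(\ell^{-1},\ell^{-2},\ell^{-3})+\Z^3$ have norm at least $1/\ell$.

Let $\Gamma(q)$, $0\le q\le2\ell^3$, be a smooth unit speed curve in the plane
spanned by $e_1$ and $e$, as follows. It equals $qe_1$ for $q\le6a$, turns by a
right angle along a fixed convex arc, and has velocity $e$ for $q\ge8a$. Let
$y\in\R^{d-2}$ be normal coordinates along $\Gamma$ in a parallel frame, with
$(q,y)=z$ for $q\le6a$. For a small $c>0$, $(q,y)$ are coordinates on the tube
\[
\{0<q<6a,\ |y|<1\}\cup\{0<q<2\ell^3,\ |y|<2c/\ell\}\subset\T^{d-1}.
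\]
The flat metric reads $\jmath^2dq^2+dy^2$, where $\jmath$ has bounded
derivatives and equals $1$ away from the turn. Let $\psi_0$ be a cutoff
supported in the tube, with $\d^\beta\psi_0=O(\ell^{|\beta|})$, and equal to
$1$ on
\[
\{a/2\le q\le5a,\ |y|\le1/2\}\cup\{a/2\le q\le\ell^3,\ |y|\le c/\ell\}.
\]

Fix $A\in\mathcal C_c^\infty(]a/2,4a[;[0,1])$, equal to $1$ on $[0.6a,3a]$, and
set $\psi=\mathbf 1_{q\ge3a}(1-A(q))\psi_0$. Let $\omega(q)=\mu^{\eps_3-1}$ for
$q\le4a$ and $\omega(q)=\mu^{-\eps_1}$ for $q\ge5a$, with $\log\omega/\log\mu$
a fixed smooth nondecreasing function. Define
\begin{gather*}
Y=\d_q-\frac{\omega'}{2\omega}\,y\cdot\nabla_y,\qquad
R=y_1\d_{y_2}-y_2\d_{y_1},\\
B=\theta A(z_1)\d_{z_1}+\psi\Big(\theta Y-\frac d2\,\omega R\Big),\qquad
W=1+\psi\,\omega^2|y|^2 .
\end{gather*}
For $|z_1|\le10a$, we let $g_\mu$ be the metric whose dual quadratic form is
\begin{equation}\label{metric}
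W\xi^2+2\xi\,B\cdot\zeta+|\zeta|^2
+\frac{\theta^2A(z_1)^2}{1-\theta^2A(z_1)^2}\,\zeta_{d-1}^2,
\end{equation}
where $(\xi,\zeta)$ is dual to $(x,z)$. Elsewhere, $g_\mu=g$. We have
\begin{equation}\label{small}
\d^\beta(g_\mu-g)=O(\mu^{-\eps_1}\ell^{|\beta|})\quad\text{for all }\beta,
\end{equation}
so $g_\mu\to g$ in $\mathcal C^n$. For $|z_1|\le3a$, the form \eqref{metric}
has determinant $1$. In that region, $\Delta_\mu$ acts on functions independent
of $z_{d-1}$ as
\begin{equation}\label{inner}
\Delta_0+2\theta\,\d_x\mathcal L,\qquad\mathcal L=A\,\d_{z_1}+A'/2,
\end{equation}
where $\Delta_0$ is the flat Laplacian.

\subsection{Guided waves}

\begin{lemma}\label{lem:waves}
There are functions $w_k=e^{ikx-ik^2t}b_k(t,z)$ on $[0,T]\times M$, smooth
except for a jump at $t=t_1$, with $\|\d_t^jb_k\|\lesssim\nu^j$ for $j\le2$,
and such that:
\begin{enumerate}
\item On $[0,t_1[$, $\|(i\d_t+\Delta_\mu)w_k\|\lesssim\mu^{\eps_3}$. Moreover,
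$w_k(0)$ is supported in $\{|z_1|<a\}$, and $w_k(t_1^-)$ in $\{|z_1|>3a\}$.
\item On $]t_1,T]$, $\|(i\d_t+\Delta_\mu)w_k\|\lesssim\mu^{-2+2\eps_1}$, and the
jump obeys the same bound. On this interval, the $w_k$ are supported in a fixed
$x$-invariant set $\mathcal S$ of volume
$|\mathcal S|\lesssim\ell^3\mu^{-(d-2)(1/2-\eps_1)}$.
\item $\big(\sum_k|\langle f(u_0),w_k(0)\rangle|^2\big)^{1/2}
\gtrsim\mu^{2-s_*-d\eps_3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varrho$ be the density of the volume of $g_\mu$ with respect to
$dx\,dq\,dy$. Where $q\ge0.6a$ and $\psi_0=1$, conjugating $i\d_t+\Delta_\mu$
by $\varrho^{-1/2}e^{ikx-ik^2t}$ gives
\begin{gather*}
i\d_t+2ik\theta\big(Y+\tfrac12\operatorname{div}Y\big)+\d_q\jmath^{-2}\d_q+N_k
+\frac{\theta^2A^2}{1-\theta^2A^2}\,\d_{y_{d-2}}^2-Q,\\
N_k=\Delta_y-\psi\big(k^2\omega^2|y|^2+idk\omega R\big).
\end{gather*}
Here $Q$ is real and bounded, and the divergence refers to $dq\,dy$. The
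function
\[
G_k(q,y)=(k\omega)^{d/4}(y_1+iy_2)\,e^{-k\omega|y|^2/2}
\]
has constant norm in $L^2_y$, and satisfies
\[
\big(Y+\tfrac12\operatorname{div}Y\big)G_k=0,\quad RG_k=iG_k,\quad
(\Delta_y-k^2\omega^2|y|^2)G_k=-dk\omega G_k .
\]
So $N_kG_k=0$ for $q\ge4a$, while $N_kG_k=O(\mu^{\eps_3})$ in $L^2_y$ for
$q\le4a$. Fix a nonzero $\varphi\ge0$ in $\mathcal C_c^\infty(]0.7a,0.9a[)$.
For $t<t_1$, set
\[
b_k=\varrho^{-1/2}\psi_0\,\varphi(q-2k\theta t)\,G_k .
\]
The cutoff $\psi_0$ produces errors $O(\mu^{-\infty})$, and
$\d_q\jmath^{-2}\d_q$ produces $O(\log^2\mu)$. Since
$10a\le2k\theta t_1\le20a$, this proves (1).

For $q\ge8a$ and $\psi_0=1$, we have $\omega=\mu^{-\eps_1}$ and
$Q=\varrho^{-1/2}\Delta_y\varrho^{1/2}$, with
\[
\varrho^{-2}=1-\theta^2+\omega^2\big(|y|^2-\tfrac{d^2}4(y_1^2+y_2^2)\big).
\]
Thus $Q=Q(0)+Q_2(y)+O(|y|^4)$, where $Q_2$ is quadratic and $RQ_2=0$. Write
$(Q(0)+Q_2)G_k=E_kG_k+H_k$. Here $E_k$ is real and bounded, and $H_k$ is a
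combination of Hermite functions of degree three, with $RH_k=iH_k$ and norm
$O(1/k\omega)$. Then $N_kH_k=-4k\omega H_k$. Hence
$\widetilde G_k=G_k-H_k/(4k\omega)$ satisfies, in $L^2_y$,
\[
\widetilde G_k-G_k=O((k\omega)^{-2}),\qquad
(N_k-Q+E_k)\widetilde G_k=O((k\omega)^{-2}).
\]
For $t>t_1$, set
\[
b_k=\varrho^{-1/2}\psi_1\,e^{-iE_k(t-t_1)}
\big(e^{i(t-t_1)\d_q^2}\varphi\big)(q-2k\theta t)\,\widetilde G_k(y).
\]
The cutoff $\psi_1$ equals $1$ for $9a\le q\le\ell^3-1$,
$|y|\le\mu^{\eps_1-1/2}$. It is supported in
$\mathcal S=\{8a\le q\le\ell^3,\ |y|\le2\mu^{\eps_1-1/2}\}$. Since
$\nu T\ll\ell^3$, if $q\notin[9a,\ell^3-1]$, then $q-2k\theta t$ is at distance
at least $a+\nu(t-t_1)$ from the support of $\varphi$. By nonstationary phase,
the free wave and its derivatives are $O(\nu^{-\infty})$ there. So $\psi_1$
produces errors $O(\mu^{-\infty})$, and (2) follows.

On the support of $w_k(0)$, we have $\varrho=1$ and
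$f(u_0)=(2+\sin y_1)^{1-\alpha}f(\phi)$. By Taylor's formula, the pairing of
the first factor with $G_k$ in $L^2_y$ has size
$(k\omega)^{-d/4}\approx\mu^{-d\eps_3/4}$. The even function $\phi$ has simple
zeros at $\pm\pi/3$. So the Fourier coefficients of $f(\phi)$ are
$c_\alpha k^{\alpha-2}\sin(k\pi/3)+O(k^{\alpha-3})$, with $c_\alpha\ne0$. This
gives (3).
\end{proof}

\subsection{The solution near the zero set}
On the flat torus, consider the self-adjoint operator
$\mathcal H=-\Delta_0-2\theta P_{\le\mu}\d_x\mathcal L$, and the model problem
\begin{equation}\label{model}
\d_tu=-i\mathcal Hu-\g f(u)\quad;\quad u(0)=u_0 .
\end{equation}
Let $\sigma=\frac32-\alpha-\eps_3>\frac12$, and let $N>d$ be an integer. The
space $\X=H^\sigma_xH^N_z$ is an algebra of H\"older continuous functions.

\begin{lemma}\label{lem:model}
For large $\mu$, \eqref{model} has a solution on $[0,t_1]$ which depends only
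on $(t,x,z_1,z_2)$, and which satisfies
\[
\|\d_tu\|_{\X}+\|u\|_{H^{\sigma+2}_xH^{N-3}_z}\lesssim1,\qquad
|u|\gtrsim|u_0|+t .
\]
\end{lemma}

\begin{proof}
Call $v$ admissible if $\|v\|_\X\le C_0$, and $\IM v\ge1/4$ on $\{u_0=0\}$.
Near this set, $|u_0+tv|\ge\IM(u_0+tv)\gtrsim t$. Everywhere,
$|u_0+tv|\ge|u_0|-Ct$. So $|u_0+tv|\gtrsim|u_0|+t$ for small $t$. We claim that,
with $\kappa=\eps_3/2$,
\begin{equation}\label{compo}
\|t^{j-1}D^jf(u_0+tv)\|_\X\lesssim t^{\kappa-1},\qquad j=1,2.
\end{equation}

The assumption on $\eta$ gives $|\d_z^\beta u_0|\lesssim t^{-\kappa/N}|u_0+tv|$.
Also $|t\d_z^\beta v|\lesssim|u_0+tv|\,|\d_z^\beta v|$, and $v(x,\cdot)$ is
bounded in $H^N_z$. The chain rule and the usual product estimates therefore
give, for each $x$ and $1\le i\le4$,
\begin{equation}\label{slice}
\|D^if(u_0+tv)(x,\cdot)\|_{H^N_z}\lesssim t^{-\kappa}(|\phi(x)|+t)^{1-\alpha-i}.
\end{equation}
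For $K\ge1/t$, the function $v_K=P_{\le K}v$ is uniformly close to $v$, so
\eqref{slice} holds along the segment $[v,v_K]$. Let $\Psi$ be the function in
\eqref{compo}, and $\Psi_K$ its analogue for $v_K$. In the following, norms are
in $x$, with values in $H^N_z$. We use \eqref{slice}, together with
$\|\d_xv_K\|_{L^4}^2\lesssim\|v_K\|_{L^\infty}\|\d_x^2v_K\|_{L^2}$ and
$t\|\d_xv_{1/t}\|_{L^\infty}\lesssim1$, to get
\begin{align*}
\|\Psi-\Psi_K\|_{L^2}&\lesssim t^{-\alpha-\kappa}\|v-v_K\|_{L^2},\\
\|\d_x^2\Psi_K\|_{L^2}&\lesssim t^{-\alpha-\kappa}
\big(t^{-3/2}+\|\d_x^2v_K\|_{L^2}\big),\\
\|\Psi_{1/t}\|_{W^{1,1}}&\lesssim t^{-\alpha-\kappa}.
\end{align*}
The first two bounds control $P_{>K}\Psi$ for $K\ge1/t$. The first and third
control $P_{\le1/t}\Psi$. Summing over dyadic frequencies, we obtain
$\|\Psi\|_\X\lesssim t^{-\alpha-\kappa+1/2-\sigma}$, which is \eqref{compo}.

Integrating \eqref{compo} in $t$ with $v=i$ shows that $f(u_0)\in\X$. So
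$v_0=i\Delta_0u_0-\g f(u_0)$ belongs to $\X$, and $\IM v_0\ge1/2$ on
$\{u_0=0\}$. We seek $V=\d_tu$ in a small ball of $\mathcal C([0,t_1];\X)$
centered at $v_0$, as a solution to
\begin{equation}\label{fixed}
V(t)=e^{-it\mathcal H}\big(-i\mathcal Hu_0-\g f(u_0)\big)
-\g\int_0^te^{-i(t-\tau)\mathcal H}Df(u)V\,d\tau,
\end{equation}
where $u=u_0+\int_0^tV$. The averages $t^{-1}\int_0^tV$ are admissible. On each
Fourier mode in $x$, $-i\mathcal H$ is the sum of $i\Delta_0$ and of a real
transport operator with coefficients $O(\nu)$ in $\mathcal C^\infty$. Since
$\nu t_1=5a$, $e^{-it\mathcal H}$ is uniformly bounded on $\X$ for $|t|\le t_1$.
By density, the first term in \eqref{fixed} tends to $v_0$ in $\X$ as
$\mu\to\infty$, uniformly on $[0,t_1]$. By \eqref{compo}, the second term has
size and Lipschitz constant $O(t_1^\kappa)$.

The fixed point theorem thus provides a solution to \eqref{model}, depending
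only on $(t,x,z_1,z_2)$. Both $\d_tu$ and $f(u)$ are bounded in $\X$, hence so
is $\mathcal Hu$. Solving for $\d_x^2u$, we bound $u$ first in
$H_x^{\sigma+1}H_z^{N-2}$, and then in $H_x^{\sigma+2}H_z^{N-3}$.
\end{proof}

We also need the time regularity of $F'=\d_tf(u)=Df(u)V$. Extend $F'$ by zero
outside $[0,t_1]$. We claim that
\begin{equation}\label{timereg}
\int_\R\|\delta_hF'\|\,dt\lesssim t_1^{1-\alpha}h^{\sigma/2}+h^{1-\alpha/2}.
\end{equation}
Indeed, $\|F'(t)\|\lesssim\|(|\phi|+t)^{-\alpha}\|\lesssim t^{-\alpha/2}$. This
takes care of the two end intervals of length $h$. Together with \eqref{fixed}
and $\X\subset H^\sigma$, it gives $\|\delta_hV\|\lesssim h^{\sigma/2}$, which
is multiplied by $|Df(u)|\lesssim t^{-\alpha}$. Finally, $V$ is bounded, so
\[
|\delta_hDf(u)|\lesssim\min\Big(1,\frac h{|\phi|+t}\Big)(|\phi|+t)^{-\alpha}
\le h^{1-\alpha/2}(|\phi|+t)^{-1-\alpha/2}.
\]
The last factor has $L^2$ norm $O(t^{-(1+\alpha)/2})$, which is integrable.

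\subsection{Comparison with the true solution}
Let $\chi(z_1)$ be a cutoff equal to $1$ for $|z_1|\le1.5a$ and supported in
$\{|z_1|<2.5a\}$. Set $\rho=\mu^{-s_*+5\eps_3}$. We use Lemma~\ref{lem:model}
with $N$ large in terms of $\eps_2$.

\begin{lemma}\label{lem:glue}
For $0<t\le t_1$,
\[
\|P_{>\mu}U\|\lesssim\rho,\qquad
\big\|P_{>\mu}\big(f(U)-\chi f(u)\big)\big\|\lesssim t^{-\alpha}\rho .
\]
\end{lemma}

\begin{proof}
For $|z_1|\ge1.1a$, $u_0$ is bounded away from zero. There, we solve
\eqref{nls} for the metric $g_\mu$ by a formal series $\sum_jt^jc_j$, with
$c_0=u_0$. By \eqref{small} and induction,
$\d_x^i\d_z^\beta c_j=O(\ell^{2j+|\beta|})$. Since
$t_1\ell^2\lesssim\ell^{-1/2}$, a partial sum $\tilde u$ of high enough order
solves the equation up to $O(\mu^{-5})$ on $[0,t_1]$. It is bounded away from
zero, and its $x$-derivatives are bounded. On $Z=\{1.1a<|z_1|<3a\}$, it is
independent of $z_{d-1}$ and bounded in $\mathcal C^\infty$.

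By \eqref{inner}, for $|z_1|\le3a$, $u$ solves the same equation, up to the
error $r=2\theta P_{>\mu}\d_x\mathcal Lu$. Lemma~\ref{lem:model} gives
\[
\int_0^{t_1}\|r\|\,dt\lesssim t_1\theta\mu^{-1-\sigma}\lesssim\rho .
\]

Let $E=u-\tilde u$ on $Z$, so that $E(0)=0$. For a subset $Z'$ of $Z$ defined
by conditions on $z_1$, denote by $|\cdot|_{Z'}$ the norm of
$L^\infty(0,t_1;L^2(Z'))$. With $K=\mu^{1-\eps_3}$, we have
\[
|P_{>K}E|_Z\lesssim K^{-\sigma-2}\le\rho,\qquad
|P_{>K}\d_xE|_Z\lesssim K\rho .
\]
Interpolation in $z_1$ gives
$|\d_{z_1}E|_{Z'}\lesssim\ell|E|_{Z'}+\mu^{-5}$ on each fixed pair of slabs
$Z'$. Given two such sets $Z'\Subset Z''\subset Z$, we apply the $L^2$ energy
estimate to $P_{\le K}E$, multiplied by a cutoff in $z_1$. As $f$ is Lipschitz
away from zero,
\[
|E|_{Z'}\lesssim t_1\big(|\d_{z_1}E|_{Z''}+(1+\theta K)|E|_{Z''}\big)+\rho
\lesssim\mu^{-\eps_3}|E|_{Z''}+\rho .
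\]
We iterate this $\lceil4/\eps_3\rceil$ times. On
$Z_0=\{1.5a\le|z_1|\le2.5a\}$, we obtain
\[
|E|_{Z_0}+t_1|\d_{z_1}E|_{Z_0}+t_1\theta|\d_xE|_{Z_0}\lesssim\rho .
\]

Set $U'=\chi u+(1-\chi)\tilde u$. Then
$f(U')=\chi f(u)+(1-\chi)f(\tilde u)+O(\rho)$ in $L^2$, and
$[\Delta_\mu,\chi]E=O(\rho)$ in $L^1(0,t_1;L^2)$. So $U'$ solves the equation up
to $O(\rho)$ in this last space, and \eqref{stab} gives
$\|U-U'\|\lesssim\rho$. As $|U'|\gtrsim t$, \eqref{holder} yields
$\|f(U)-f(U')\|\lesssim t^{-\alpha}\rho$. The lemma follows, because
$\|P_{>\mu}u\|\lesssim\rho$, while $(1-\chi)\tilde u$ and
$(1-\chi)f(\tilde u)$ have bounded $x$-derivatives of all orders.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:step}}
Denote by $|\cdot|_2$ the Euclidean norm of a family indexed by $k$. Set
$a_k(t)=\langle U(t),w_k(t)\rangle$ and $\mathbf a=(a_k)_k$. Then
$\mathbf a(0)=0$, and for $t\ne t_1$,
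\begin{equation}\label{ak}
a_k'=-\g\langle f(U),w_k\rangle+\langle U,(\d_t-i\Delta_\mu)w_k\rangle .
\end{equation}
We use without further mention the orthogonality of distinct frequencies in
$x$. Since $1\le k^2h\le4$, we have $|1-e^{ik^2h}|\gtrsim1$. So any family
$\mathbf m=(m_k)_k$ of integrable functions satisfies
\begin{equation}\label{osc}
\Big|\Big(\int_\R e^{ik^2t}m_k(t)\,dt\Big)_k\Big|_2
\lesssim\int_\R|\delta_h\mathbf m|_2\,dt .
\end{equation}

We first integrate \eqref{ak} over $[0,t_1]$. By Lemmas~\ref{lem:waves} and
\ref{lem:glue},
\[
a_k(t_1^-)=-\g\int_0^{t_1}e^{ik^2t}n_k(t)\,dt,\qquad
n_k=\langle f(u),\chi e^{ikx}b_k\rangle,
\]
up to an error $O(t_1^{1-\alpha}\mu^{\eps_3}\rho)$ for $|\cdot|_2$. As
$n_k(t_1^-)=0$, the integral equals
\[
\frac i{k^2}\Big(\langle f(u_0),w_k(0)\rangle
+\int_0^{t_1}e^{ik^2t}n_k'(t)\,dt\Big).
\]
Apply \eqref{osc} to $n_k'$, extended by zero. By \eqref{timereg} and the
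bounds on $\d_t^jb_k$, the last integral is, for $|\cdot|_2$,
\[
O\big(t_1^{1-\alpha}h^{\sigma/2}+h^{1-\alpha/2}+h\nu\big)
=O\big(t_1^{1-\alpha}\mu^2\rho\big).
\]
Since $\eps_3\ll\eps_2$, all these errors are negligible in comparison with the
lower bound (3) of Lemma~\ref{lem:waves}. We have proved
\begin{equation}\label{signal}
|\mathbf a(t_1^-)|_2\gtrsim\mu^{-s_*-d\eps_3/4}.
\end{equation}

On $[t_1,T]$, we only use \eqref{H2}. It gives
$\|P_{>\mu}U\|\lesssim\mu^{-2}$ and $\|\delta_hU\|\lesssim h$. So the jump at
$t_1$ and the last term in \eqref{ak} contribute $O(\mu^{-4+2\eps_1})$. By
\eqref{holder} and H\"older's inequality,
\[
\|f(U)\|_{L^2(\mathcal S)}\lesssim|\mathcal S|^{\alpha/2},\qquad
\|\delta_hf(U)\|_{L^2(\mathcal S)}\lesssim h^{1-\alpha}|\mathcal S|^{\alpha/2}.
\]
Apply \eqref{osc} to $\mathbf 1_{]t_1,T]}\langle f(U),e^{ikx}b_k\rangle$. As
$h\nu\le h^{1-\alpha}$, we find
\[
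|\mathbf a(T)-\mathbf a(t_1^-)|_2\lesssim\mu^{-4+2\eps_1}
+\mu^{-2(1-\alpha)-\alpha(d-2)/4+d\eps_1}.
\]
Now $s_*<4$, and the assumption $d>6+6/\alpha$ is equivalent to
\[
2(1-\alpha)+\frac{\alpha(d-2)}4>s_* .
\]
In view of \eqref{signal}, $\mathbf a(T)\ne0$ for large $\mu$. Hence
$U(T)\ne0$, which proves Proposition~\ref{prop:step}.

\end{document}
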